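\documentclass{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\legendre}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}

\begin{document}

\title{Sums of two cubes as twisted perfect powers, without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Bennett, Bruni and Freitas: if $q \geq 5$ and $p \geq q^{2q}$ are primes for which
$$
A^3+B^3 = q^\alpha C^p, \; \; ABC \neq 0, \; \; \gcd (A,B) =1, \; \; \alpha \geq 1,
$$
is soluble, then some elliptic curve of conductor $18q$, $36q$ or $72q$ has a rational point of order $2$ and discriminant $T^2$ or $-3T^2$. A single congruence modulo $4$ with an Eisenstein series replaces both the classification of curves of these conductors and the explicit estimates for primes in arithmetic progressions used in the original argument. No tables or machine computations are needed.
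\end{abstract}

\maketitle

\section{Introduction}

A sum of two nonzero coprime cubes is conjecturally never a nonzero perfect $n$th power with $n \geq 3$. The case $n=3$ goes back to Euler, and many other exponents have been treated by the modular method; see, for instance, Kraus \cite{Kr98}, Chen and Siksek \cite{ChSi}, and Freitas \cite{Fr}. Bennett, Luca and Mulholland \cite{BLM} applied this method to the twisted equation
\begin{equation} \label{ABC}
A^3+B^3= q^\alpha C^p,
\end{equation}
where $p$ and $q \geq 5$ are primes. By a {\it solution} to \eqref{ABC} we will always mean one in integers with $ABC \neq 0$, $\gcd(A,B)=1$ and $\alpha \geq 1$.

Let $S$ consist of the primes $q \geq 5$ such that some elliptic curve $E/\Q$ of conductor $18q$, $36q$ or $72q$ has a rational point of order $2$. Let $S_0$ be the subset for which $E$ can moreover be chosen with discriminant $T^2$ or $-3T^2$, where $T \in \Z$.

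\begin{theorem}[Bennett, Luca, Mulholland \cite{BLM}] \label{old}
Let $q \geq 5$ and $p \geq q^{2q}$ be primes. If equation \eqref{ABC} has a solution, then $q \in S$.
\end{theorem}

Our purpose here is to give a simpler proof of the following refinement, which is Theorem 1.4 of \cite{BBF}. (All our references to that paper are to its arXiv version.)

\begin{theorem}[Bennett, Bruni, Freitas \cite{BBF}] \label{main}
Let $q \geq 5$ and $p \geq q^{2q}$ be primes. If equation \eqref{ABC} has a solution, then $q \in S_0$.
\end{theorem}

The proof in \cite{BBF} starts from the curve $E$ supplied by the proof of Theorem \ref{old}, and from the observation that the Frey-Hellegouarch curve $F$ of a solution satisfies $4 \mid \# F(\F_\ell)$ at every good prime $\ell \equiv 1 \pmod 3$. Building on work of Mulholland \cite{Mu}, it sorts the possible curves $E$ into $25$ families and $33$ further isogeny classes. For each one that has to be excluded, it then finds a prime $\ell \equiv 1 \pmod 3$ with $4 \nmid \# E(\F_\ell)$. The size of $\ell$ is controlled by an explicit prime number theorem for arithmetic progressions \cite{BMOR}, together with computation.

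We keep the observation about $F$, but need none of the other steps. Write $a_n(E)$ for the coefficients of the $L$-series of $E$, and $\sigma(n)$ for the sum of the divisors of $n$. Comparing $E$ with $F$ at small primes $\ell$ gives $a_\ell(E) \equiv \sigma(\ell) \pmod 4$ if $\ell \equiv 1 \pmod 3$, but only that $a_\ell(E)$ is even if $\ell \equiv 2 \pmod 3$. The point is that this loss disappears on the progression $n \equiv 1 \pmod 3$, where prime factors of the second kind occur in pairs. On that progression we get $a_n(E) \equiv \sigma(n) \pmod 4$ for small $n$ coprime to $6q$, and Sturm's theorem removes the restriction on the size of $n$. The qualitative form of the Chebotarev density theorem then yields both the point of order $2$ and the shape of the discriminant. In particular, Theorem \ref{old} is not assumed; it is proved at the same time.

The closest precedent for this argument is due to Kraus \cite{Kr97}. For Frey-Hellegouarch curves with full rational $2$-torsion, where the congruence modulo $4$ is available at {\it all} small good primes, he obtained explicit exponent bounds from a norm estimate followed by a comparison with an Eisenstein series (see also \cite{GPV} for a later use of such a comparison). We follow his plan, and what we add is the restriction to a progression. We do not reprove the explicit description of $S_0$ in \cite{BBF}, or the results obtained there from symplectic criteria.

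\smallskip

The paper is organized as follows. In Section \ref{Frey}, we attach a newform to a solution of \eqref{ABC}. Section \ref{Cong} contains three propositions on newforms and elliptic curves, which make no reference to the equation. In Section \ref{finish}, we combine them to prove Theorem \ref{main}.

\section{Frey-Hellegouarch curves} \label{Frey}

The material in this section is standard (compare \cite{Kr98}, \cite{BLM} and \cite{BBF}); we include the details to keep the proof self-contained. Fix primes $q \geq 5$ and $p \geq q^{2q}$, and a solution to \eqref{ABC}. After interchanging $A$ and $B$ and changing the signs of $A$, $B$ and $C$, if necessary, we may assume that $AC$ is even and $B \equiv (-1)^{C+1} \pmod 4$. We use the curve of Darmon and Granville \cite{DG},
$$
F \; \; : \; \; y^2=x^3+3ABx+B^3-A^3,
$$
for which
$$
c_4=-2^4 3^2 AB, \quad c_6=2^5 3^3 (A^3-B^3), \quad \Delta=-2^4 3^3 q^{2\alpha}C^{2p}.
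$$
The cubic has roots $\omega A-\omega^{-1}B$, where $\omega^3=1$. Thus $F$ has a rational point of order $2$, and all of $F[2]$ is defined over $\Q(\sqrt{-3})$. At a prime $\ell \geq 5$ of good reduction, the trace $a_\ell(F)=\ell+1-\#F(\F_\ell)$ therefore satisfies
\begin{equation} \label{traces}
a_\ell(F) \mbox{ is even}, \quad \mbox{and} \quad a_\ell(F) \equiv \ell+1 \pmod 4 \; \mbox{ if } \ell \equiv 1 \pmod 3.
\end{equation}
We write $\nu_\ell$ for the $\ell$-adic valuation, and $N_F$ and $\Delta_{\min}$ for the conductor and minimal discriminant of $F$.

\begin{lemma} \label{conductor}
We have $N_F=2^s 3^2 q R$, where $s \in \{1,2,3\}$ and $R$ is the product of the primes dividing $C$ but not $6q$. Further, $p \mid \nu_\ell(\Delta_{\min})$ for each prime $\ell \mid R$, while $p \nmid \nu_2(\Delta_{\min})$.
\end{lemma}

\begin{proof}
A prime $\ell \geq 5$ divides $\Delta$ precisely when it divides $qC$, and then $\ell \nmid AB$. The reduction at such a prime is multiplicative, with $\nu_\ell(\Delta_{\min})=2p\nu_\ell(C)$ if $\ell \neq q$.

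At $3$, we have $\nu_3(\Delta)=3$ if $3 \nmid C$, and $\nu_3(c_4)=2$ if $3 \mid C$. The model is thus minimal, with additive reduction. The conductor exponent is $2$, because $F[2]$ is defined over the tamely ramified extension $\Q_3(\sqrt{-3})$.

At $2$, suppose first that $C$ is even, so that $A \equiv -B \pmod 8$ and $\nu_2(j(F))=8-2p\nu_2(C)<0$. Over $\Q_2$, the curve $F$ is then the quadratic twist of a Tate curve by $-c_4/c_6$ (see \cite[V.5]{Si}). Up to a square, this number is $3AB(A^3-B^3)/2 \equiv 1 \pmod 4$, so the twist is unramified. Hence $s=1$ and $\nu_2(\Delta_{\min})=2p\nu_2(C)-8$.

If $C$ is odd, then $\nu_2(\Delta_{\min})=4$. Replacing $y$ by $y+1$ gives the model
$$
y^2+2y=x^3+3ABx+(B^3-A^3-1).
$$
Here $3AB$ is even, the constant term is divisible by $4$, and $b_2=0$, $b_6=4(B^3-A^3)$, $b_8=-9A^2B^2$. Tate's algorithm \cite[IV.9]{Si} gives type III and $s=3$ if $\nu_2(A)=1$, and type IV and $s=2$ if $\nu_2(A) \geq 2$.
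\end{proof}

By a {\it newform of level $N$} we mean a normalized cuspidal newform $f=\sum a_n(f) e(nz)$ of weight $2$ on $\Gamma_0(N)$, where $e(z)=e^{2 \pi i z}$. Its coefficients are algebraic integers and generate a number field $K_f$, whose degree we denote by $d$. The $d$ conjugates of $f$ are again newforms of level $N$. For a prime $\ell \mid N$, we have $a_\ell(f) \in \{0, \pm 1\}$. For a prime $\ell \nmid N$, all conjugates of $a_\ell(f)$ have absolute value at most $2\sqrt{\ell}$.

Modularity \cite{Wi}, \cite{BCDT}, Mazur's theorem on isogenies \cite{Maz} and Ribet's level lowering theorem \cite{Ri} together give the following (see \cite[\S 15.2]{Co}).

\begin{theorem} \label{lowering}
Let $F/\Q$ be an elliptic curve and let $p>163$ be prime. Let $N$ be the quotient of $N_F$ by the product of the primes $\ell$ with $\nu_\ell(N_F)=1$ and $p \mid \nu_\ell(\Delta_{\min})$. Then there are a newform $f$ of level $N$ and a prime $\fp \mid p$ of $K_f$ such that, for every prime $\ell \nmid pN$,
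\begin{equation} \label{cong}
a_\ell(f) \equiv
\begin{cases}
a_\ell(F) \pmod{\fp} & \mbox{if } \ell \nmid N_F, \\
\pm (\ell+1) \pmod{\fp} & \mbox{if } \ell \mid N_F.
\end{cases}
\end{equation}
\end{theorem}

Let $f$ and $N$ be the newform and level so obtained from our curve $F$. We use \eqref{cong} only through the next lemma.

\begin{lemma} \label{equal}
If $\ell \nmid N$ is a prime with $(\sqrt{\ell}+1)^{2d}<p$, then $\ell \nmid N_F$ and $a_\ell(f)=a_\ell(F)$.
\end{lemma}

\begin{proof}
Clearly $\ell \neq p$. The difference of the two sides of \eqref{cong} has norm divisible by $p$ and of absolute value at most $(\ell+1+2\sqrt{\ell})^d<p$. The two sides are therefore equal. Since $2\sqrt{\ell}<\ell+1$, we must be in the first case.
\end{proof}

If $q \nmid N$, then $N \mid 72$ by Lemma \ref{conductor}, and so $d \leq 5$, the genus of $X_0(72)$. As $(\sqrt{q}+1)^{10}<q^{10} \leq p$, Lemma \ref{equal} would give $q \nmid N_F$, which is false. Hence
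\begin{equation} \label{levels}
N \in \{ 18q, \, 36q, \, 72q \}.
\end{equation}

\section{Results for newforms of level $18q$, $36q$ and $72q$} \label{Cong}

In this section, $q \geq 5$ is prime and $f$ is any newform whose level $N$ satisfies \eqref{levels}. Our first proposition will be used to show that $K_f=\Q$. The use of Atkin-Lehner involutions in its proof is a known device; compare \cite{Stu} and \cite[Theorem 9.21]{Ste}.

\begin{prop} \label{irrational}
We have $d \leq (5q-3)/4$. If $d>1$, then $a_\ell(f) \not\in \Z$ for some prime $\ell \leq 3q-2$ not dividing $N$.
\end{prop}

\begin{proof}
Put $\epsilon=1-\legendre{-1}{q}$ and $\epsilon'=1-\legendre{-3}{q}$. By the dimension formula \cite[Theorem 1]{Mar}, the numbers of newforms of levels $18q$, $36q$ and $72q$ are, respectively,
$$
\frac{5(q-1)}{12}-\frac{\epsilon}{4}+\frac{2\epsilon'}{3}, \quad
\frac{5(q-1)}{12}-\frac{\epsilon}{4}-\frac{\epsilon'}{3} \quad \mbox{and} \quad
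\frac{5(q-1)}{4}+\frac{\epsilon}{4}.
$$
None of these exceeds $(5q-3)/4$.

Suppose that $d>1$, and let $\ell$ be the least index with $a_\ell(f) \not\in \Z$. By the Hecke relations $\ell$ is prime, and it does not divide $N$. Choose a conjugate $f'$ of $f$ with $a_\ell(f') \neq a_\ell(f)$. Then $(f-f') \, dz$ is a nonzero holomorphic differential on $X_0(N)$, vanishing to order $\ell-1$ at $\infty$. The Atkin-Lehner involutions \cite{AL} are defined over $\Q$, so each acts on $f$ and $f'$ by the same sign. Since $N$ has three prime factors, the orbit of $\infty$ under these involutions consists of $8$ cusps, and our differential vanishes to order $\ell-1$ at all of them.

The group $\Gamma_0(72q)$ has index $144(q+1)$, no elliptic points and $32$ cusps, so $X_0(72q)$ has genus $12q-3$. The genus of $X_0(N)$ is no larger, and counting zeros gives $8(\ell-1) \leq 24q-8$. Thus $\ell \leq 3q$, and neither $3q$ nor $3q-1$ is prime.
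\end{proof}

For the main step, we require the following result. Here $M_2(M)$ is the space of holomorphic modular forms of weight $2$ on $\Gamma_0(M)$.

\begin{theorem}[Sturm \cite{Stu}] \label{sturm}
Let $\sum_{n \geq 0} \beta_n e(nz) \in M_2(M)$ have integer coefficients. A prime that divides $\beta_n$ for all $n \leq [\SL_2(\Z):\Gamma_0(M)]/6$ divides $\beta_n$ for all $n$.
\end{theorem}

\begin{prop} \label{spread}
Suppose that $f$ has integer coefficients and that, for every prime $\ell \leq 24q(q+1)$ not dividing $6q$,
$$
a_\ell(f) \mbox{ is even}, \quad \mbox{and} \quad a_\ell(f) \equiv \ell+1 \pmod 4 \; \mbox{ if } \ell \equiv 1 \pmod 3.
$$
Then $a_\ell(f) \equiv \ell+1 \pmod 4$ for every prime $\ell \equiv 1 \pmod 3$ other than $q$.
\end{prop}

\begin{proof}
We first show by induction that, for $n \leq 24q(q+1)$ coprime to $6q$,
\begin{equation} \label{induct}
\begin{cases}
a_n(f) \equiv \sigma(n) \pmod 4 & \mbox{if } n \equiv 1 \pmod 3, \\
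a_n(f) \equiv \sigma(n) \equiv 0 \pmod 2 & \mbox{if } n \equiv 2 \pmod 3.
\end{cases}
\end{equation}
This holds if $n=1$ or $n$ is prime. Otherwise, write $n=\ell m$ with $\ell$ prime. Both of the sequences $s_n=a_n(f)$ and $s_n=\sigma(n)$ satisfy
$$
s_n=s_\ell s_m-\ell s_{m/\ell},
$$
where the last term is omitted if $\ell \nmid m$. When that term is present, $m/\ell \equiv n \pmod 3$, so it satisfies the required congruence by induction. As for $s_\ell s_m$, if $n \equiv 2 \pmod 3$, then one of its factors is even. If $\ell \equiv m \equiv 1 \pmod 3$, then each factor is the same modulo $4$ for the two sequences. If $\ell \equiv m \equiv 2 \pmod 3$, then both factors are even, and the product vanishes modulo $4$ for both sequences. This proves \eqref{induct}.

Next, we claim that
$$
G(z)=\sum_{\substack{n \equiv 1 \; (\mathrm{mod} \; 6) \\ q \, \nmid \, n}} \left( a_n(f)-\sigma(n) \right) e(nz)
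$$
belongs to $M_2(72q^2)$. This is the usual twisting argument. The Eisenstein series $\sum_{n \; \mathrm{odd}} \sigma(n)e(nz)$ lies in $M_2(4)$, and subtracting it from $f$ leaves a form $g \in M_2(72q^2)$. The conditions on $n$ in the sum depend only on $n$ modulo $6q$, and are preserved under multiplication by $t^2$ for any $t$ coprime to $6q$. By Fourier inversion, we thus have
$$
G(z)=\sum_{j \bmod 6q} \lambda_j \, g \left( z+\frac{j}{6q} \right), \quad \mbox{with } \lambda_{jt^2}=\lambda_j.
$$
Since $(6q)^2 \mid 72q^2$, a matrix in $\Gamma_0(72q^2)$ with lower right entry $t$, acting in weight $2$, takes the translate of $g$ indexed by $j$ to the one indexed by $jt^2$. The claim follows.

The index of $\Gamma_0(72q^2)$ is $144q(q+1)$. By \eqref{induct}, we may therefore apply Theorem \ref{sturm} with the prime $2$, first to $G$ and then to $G/2$. Every coefficient of $G$ is thus divisible by $4$, and those of prime index give the result.
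\end{proof}

Our last proposition is in the spirit of a theorem of Katz \cite{Ka}. The use of the duplication formula at the end of its proof is as in \cite[Section 4]{BBF}.

\begin{prop} \label{shape}
Let $E/\Q$ be an elliptic curve with $4 \mid \#E(\F_\ell)$ for all but finitely many primes $\ell \equiv 1 \pmod 3$. Then $E$ is isogenous over $\Q$ to a curve with a rational point of order $2$ and discriminant $T^2$ or $-3T^2$, where $T \in \Z$.
\end{prop}

\begin{proof}
Let $H=\Gal(\Qbar/\Q(\sqrt{-3}))$. By the Chebotarev density theorem, each element of $H$ acts on a given finite Galois extension of $\Q$ as a Frobenius element at infinitely many primes $\ell \equiv 1 \pmod 3$.

If $E$ had no rational point of order $2$, some element of $\Gal(\Qbar/\Q)$ would permute the three points of order $2$ cyclically. So would its square, which lies in $H$. Then $\#E(\F_\ell)$ would be odd for infinitely many $\ell \equiv 1 \pmod 3$, contrary to hypothesis. We may therefore write $E$ and a $2$-isogenous curve $E'$ as
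$$
E \; : \; y^2=x(x^2+ux+v) \quad \mbox{and} \quad E' \; : \; y^2=x(x^2-2ux+w),
$$
with $u,v \in \Z$ and $w=u^2-4v$. These models have discriminants $16v^2w$ and $256w^2v$, and a change of model multiplies a discriminant by a twelfth power. An integer is of the form $T^2$ or $-3T^2$ exactly when it is a square in $\Q(\sqrt{-3})$, so it suffices to show that $v$ or $w$ is a square in this field.

If neither is, the stabilizers of $\sqrt{v}$ and $\sqrt{w}$ in $H$ are proper subgroups. No group is the union of two proper subgroups, so some element of $H$ negates both square roots. Hence there are infinitely many primes $\ell \equiv 1 \pmod 3$ with
$$
\legendre{v}{\ell}=\legendre{w}{\ell}=-1.
$$
For such $\ell$, the only point of order $2$ in $E(\F_\ell)$ is $(0,0)$, as $w$ is a nonresidue. This point is not a double in $E(\F_\ell)$, because twice $(x,y)$ has first coordinate $(x^2-v)^2/(4y^2)$ and $v$ is a nonresidue. Thus $\#E(\F_\ell) \equiv 2 \pmod 4$, a contradiction.
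\end{proof}

\section{Finishing the proof of Theorem \ref{main}} \label{finish}

Let $f$ be the newform attached in Section \ref{Frey} to a solution of \eqref{ABC} with $p \geq q^{2q}$. The bound $d \leq (5q-3)/4$ of Proposition \ref{irrational} implies that
\begin{equation} \label{size}
\left( \sqrt{3q-2}+1 \right)^{2d}<q^{2q}.
\end{equation}
Indeed, for $q=5$ we have $d \leq 5$ and $\sqrt{13}+1<5$. For $q=7$ we have $d \leq 8$ and $(\sqrt{19}+1)^8<29^4<7^7$. For $q \geq 11$ it is enough that $(\sqrt{3q}+1)/q^{4/5}<1$, which holds because this ratio is decreasing and $(\sqrt{33}+1)^5<6.75^5<11^4$.

By \eqref{size} and Lemma \ref{equal}, we have $a_\ell(f) \in \Z$ for every prime $\ell \leq 3q-2$ not dividing $N$. Proposition \ref{irrational} now forces $d=1$. By the Eichler-Shimura construction and Carayol's theorem \cite{Ca}, there is an elliptic curve $E/\Q$ of conductor $N$ with $\#E(\F_\ell)=\ell+1-a_\ell(f)$ for all primes $\ell \nmid N$.

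If $\ell \leq 24q(q+1)$ is a prime not dividing $6q$, then
$$
(\sqrt{\ell}+1)^2<4\ell \leq 96q(q+1)<q^{10} \leq p.
$$
Lemma \ref{equal}, now with $d=1$, shows that $F$ has good reduction at $\ell$ and that $a_\ell(f)=a_\ell(F)$. In view of \eqref{traces}, Proposition \ref{spread} applies, and so $4 \mid \#E(\F_\ell)$ for every prime $\ell \equiv 1 \pmod 3$ other than $q$. Proposition \ref{shape} then provides a curve isogenous to $E$ with a rational point of order $2$ and discriminant $T^2$ or $-3T^2$. Its conductor is $N \in \{18q,36q,72q\}$, and therefore $q \in S_0$. \qed

\end{document}
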